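# A contraction proof of the time-uniform error bound for particle filters with intermittent approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oreshkin and Coates bounded, uniformly in time, the $L_p$ error of a particle filter whose particles are occasionally subsampled or replaced by a fitted mixture. We give a short proof with a smaller constant. If random measures are compared through weighted averages, the exact filter contracts every $m$ steps, and the theorem reduces to a scalar recursion. We also examine the case where the particles influence the choice of sensors, in which the original proof has a gap. There the printed subsampling bound is true for $m=1$ and false for every $m\ge2$. We prove a corrected bound with the optimal dependence on the number of sensor sets.

## 1. Setting and results

### The model

The model is that of [OC]. The state spaces $E_t$ have countably generated σ-fields, $\eta_0$ is a law on $E_0$, and $M_t$ is a Markov kernel from $E_{t-1}$ to $E_t$. At time $t$, a *leader* $\ell_t\in\{1,\dots,L\}$ supplies a bounded positive potential $G_t=G_t^{\ell_t}$. For some $m\ge1$, $\varepsilon\in(0,1)$ and $\gamma\in(0,1]$, and all $t,\ell,x,y$, we assume

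$$G_t^\ell(x)\ge\gamma\, G_t^\ell(y),\qquad M_{t+1}\cdots M_{t+m}(x,\cdot)\ge\varepsilon\, M_{t+1}\cdots M_{t+m}(y,\cdot).$$

In the notation of [OC], $\varepsilon=\epsilon_{\rm u}(M)$ and $\gamma=\epsilon_{\rm u}(G)^{K_{\rm u}}$. Put

$$Q_tf=G_{t-1}\,M_tf,\qquad (\Phi_t\mu)(f)=\frac{\mu(Q_tf)}{\mu(Q_t1)},\qquad \eta_t=\Phi_t\eta_{t-1}.$$

Let $S^n\mu$ be the empirical measure of $n$ independent draws from $\mu$. The approximate filter $\hat\eta_t$ uses the same leaders as $\eta_t$. Set $\mu_0=\eta_0$ and $\mu_t=\Phi_t\hat\eta_{t-1}$. A variable $\Delta_t\in\{0,1\}$ signals a *hand-off*, with $\Delta_0=0$ and $\mathbb P(\Delta_t=1)\le q$.

If $\Delta_t=0$, then $\hat\eta_t=S^N\mu_t$. If $\Delta_t=1$, one of two approximations is used.

* **Subsampling.** Here $\hat\eta_t=S^{N_b}\mu_t$, with $N=\chi N_b$. The $N$ particles are restored by copying each one $\chi$ times, as in the proof of [OC, Theorem 2]. We also treat the *redrawing* variant $\hat\eta_t=S^NS^{N_b}\mu_t$, where $\chi\ge1$ need not be an integer.
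* **Mixture fitting.** A mixture with $N_c$ components is fitted to $S^N\mu_t$, and $\hat\eta_t$ is an $N$-sample from it. Details are in Section 4.

Let $\mathcal Y$ be the σ-field of the observations and any other external randomness. All the $G_t^\ell$ are $\mathcal Y$-measurable. Let $\mathcal F_t$ contain $\mathcal Y$ and everything drawn before the sampling at time $t$. The pair $(\ell_t,\Delta_t)$ is $\mathcal F_t$-measurable.

The leaders are *open-loop* if the potentials $G_t$ actually used are $\mathcal Y$-measurable. The hand-off times may still depend on the particles. Otherwise we speak of *feedback*.

Throughout, $p\ge1$, $\|\cdot\|_p$ is the $L_p(\mathbb P)$ norm, and $C$ denotes absolute constants. Set $c_1=1$ and $c_p=(2^{-p/2}p\,\Gamma(p/2))^{1/p}$ for $p>1$. Define

$$\theta=\varepsilon\gamma^{m-1},\qquad\delta=\varepsilon\gamma^m,\qquad A=\frac{2-\delta}{\delta},\qquad K=\frac{mA}{\theta},$$

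$$\mathrm{Err}=\sup_{t\ge0}\ \sup_{\operatorname{osc}h\le1}\|(\hat\eta_t-\eta_t)(h)\|_p,\qquad B=\frac{c_p}{\sqrt N}\Big(q^{1/p}\sqrt\chi+(1-q)^{1/p}\Big).$$

### Previous results

The main theorem of [OC], their Theorem 2, states that for subsampling with $q\le2/3$,

$$\mathrm{Err}\le (K/\varepsilon)\,B.\tag{1}$$

Here $K/\varepsilon$ is exactly their constant $\epsilon_{{\rm u},m}$. Their Theorem 6 is the analogue for mixture fitting.

Their proof follows the method of Del Moral, Guionnet and Miclo [DG, DM, D], which is the simplest I know in the literature. It has four steps:

1. Expand the error as a sum over the whole past.
2. Factor each long-range map $\Phi_t\cdots\Phi_{i+1}$ into a reweighting and a Markov kernel.
3. Prove exponential forgetting for these kernels.
4. Combine this with a Lipschitz estimate to transport each local error to time $t$.

Le Gland and Oudjane [LO] obtain forgetting from Hilbert's projective metric. The recent perturbation theory of Del Moral and Gerber [DGe] has much weaker hypotheses, and also combines the expansion with a forgetting theorem.

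There is a much easier induction in the usual distance

$$|||\mu-\nu|||=\sup_{\operatorname{osc}h\le1}\|(\mu-\nu)(h)\|_p,$$

but it gives a bound that grows exponentially in $t$; see [RvH, §1.1].

### What is new

We show that the easy induction gives the time-uniform theorem once $|||\cdot|||$ is replaced by an equivalent distance. No forgetting theorem or long-range Lipschitz estimate is needed.

**Theorem A (subsampling).** *For open-loop leaders and every $q\in[0,1]$,*

$$\mathrm{Err}\le K\frac{c_p}{\sqrt N}\big(q\chi^{p/2}+1-q\big)^{1/p}\le KB.\tag{2}$$

*With redrawing, (2) holds with $\sqrt\chi+1$ in place of $\sqrt\chi$. If $q\le4/5$, the bound $\mathrm{Err}\le KB$ also holds unchanged.*

This improves the constants of Theorem 2 and Corollaries 2 and 3 of [OC] by the factor $\varepsilon$. The proof of (2) is Section 2 followed by one application of Hoeffding's inequality.

**Theorem B (mixture fitting).** *For open-loop leaders, with the hypotheses and notation of Section 4,*

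$$\mathrm{Err}\le K\left[\frac{c_p}{\sqrt N}+q^{1/p}\left(\frac{C c_pJ}{a\sqrt N}+\frac{8b^2}{a^2N_c}\right)^{1/2}\right].\tag{3}$$

Since $c_p\asymp\sqrt p\le C\,\Gamma(1+p/4)$ and $\log(3\sqrt e\,b/a)>1$, this implies the bound of [OC, Theorem 6]. Their proof, following [RPM], uses the Li–Barron theorem, Pinsker's inequality, the Ledoux–Talagrand contraction principle and Orlicz norms. Ours uses none of these. We keep Dudley's inequality, since the entropy integral $J$ is part of the statement.

The statements in [OC] also allow feedback, but the proofs there do not cover it. They apply a sampling bound at time $i$ to a test function $h_i$ that depends on later leaders. Under feedback, those leaders depend on the sample being tested. The next theorem settles what remains true of (1).

**Theorem C (feedback).** *Allow arbitrary feedback.*

1. *The bounds (2) and (3) hold with $c_p$ replaced by $c_p+\sqrt{m\log L/(2\theta)}$.*
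2. *If $m=1$, then (1) holds as printed, with copying or redrawing.*
3. *For every $m\ge2$, (1) is false in general, and the order $\sqrt{\log L/N}$ for subsampling cannot be improved.*

For mixture fitting under feedback I claim only part 1. The tail estimate [OC, Theorem 3] is a separate statement and is not treated here.

## 2. The contraction

In this section the potentials are deterministic. Rescale them so that $\gamma\le G_t\le1$. Write $Q_{i,t}=Q_{i+1}\cdots Q_t$, with $Q_{t,t}$ the identity.

We have $Q_{i,i+m}=G_iR_i$, where the kernel $R_i=M_{i+1}Q_{i+1,i+m}$ lies between $\gamma^{m-1}$ and $1$ times $M_{i+1}\cdots M_{i+m}$. Therefore

$$R_i(x,\cdot)\ge\theta R_i(y,\cdot)\qquad\text{for all }x,y.\tag{4}$$

Call a bounded function $g>0$ *flat* if $\inf g\ge\delta\sup g$. Call $g$ on $E_t$ *admissible* if $Q_{i,t}g$ is flat for all $0\le i\le t$. By definition, $Q_t$ preserves admissibility.

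The constant $1$ is admissible. Indeed, if $t-i<m$ then $\gamma^m\le Q_{i,t}1\le1$. Otherwise $Q_{i,t}1=G_iR_i(Q_{i+m,t}1)$, which is flat by (4).

Write $\mu_g(u)=\mu(gu)/\mu(g)$ for the $g$-weighted average of $u$. For random probability measures on $E_t$, define

$$d_t(\mu,\nu)=\sup\big\{\|\mu_g(u)-\nu_g(u)\|_p:\ g\text{ admissible},\ \operatorname{osc}u\le1\big\}.$$

This satisfies the triangle inequality.

**Lemma 1.** *For all random probability measures $\mu,\nu$:*

* **(a)** $|||\mu-\nu|||\le d_t(\mu,\nu)\le A\,|||\mu-\nu|||$.
* **(b)** $d_t(\Phi_t\mu,\Phi_t\nu)\le d_{t-1}(\mu,\nu)$.
* **(c)** $d_t(\Phi_t\cdots\Phi_{t-m+1}\mu,\ \Phi_t\cdots\Phi_{t-m+1}\nu)\le(1-\theta)\,d_{t-m}(\mu,\nu)$.

*Proof.* (a) For the first inequality take $g=1$. For the second, normalize so that $\delta\le g\le1$ and $0\le u\le1$. Then $\operatorname{osc}(gu)\le1$ and $\operatorname{osc}g\le1-\delta$, and the claim follows from

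$$\mu_g(u)-\nu_g(u)=\frac{(\mu-\nu)(gu)-\nu_g(u)\,(\mu-\nu)(g)}{\mu(g)}.$$

(b) The normalizing constant of $\Phi_t$ cancels in a weighted average:

$$(\Phi_t\mu)_g(u)=\mu_{g'}(u'),\qquad g'=Q_tg,\quad u'=\frac{Q_t(gu)}{Q_tg}.$$

Here $g'$ is admissible. Each value of $u'$ is an average of $u$, so $\operatorname{osc}u'\le1$.

(c) The same identity holds over $m$ steps, with $g'=Q_{t-m,t}\,g$ and $u'(x)=\pi_x(u)$, where

$$\pi_x(dz)=\frac{R(x,dz)g(z)}{Rg(x)},\qquad R=R_{t-m}.$$

Name any two points so that $Rg(x)\le Rg(y)$. Then $\pi_x\ge\theta\pi_y$ by (4), so $\pi_x=\theta\pi_y+(1-\theta)\pi$ for some probability measure $\pi$. Hence $|u'(x)-u'(y)|\le1-\theta$. ∎

**Proposition 2.** *Let $\hat\eta_t$ be any random probability measures, and put $\sigma_t=|||\hat\eta_t-\mu_t|||$. Then*

$$|||\hat\eta_t-\eta_t|||\le A\sum_{i=0}^t(1-\theta)^{\lfloor(t-i)/m\rfloor}\sigma_i\le K\sup_i\sigma_i.\tag{5}$$

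*Proof.* By (a) and (b), every $\nu$ satisfies

$$d_i(\hat\eta_i,\Phi_i\nu)\le A\sigma_i+d_{i-1}(\hat\eta_{i-1},\nu).$$

Put $e_t=d_t(\hat\eta_t,\eta_t)$. For $t<m$ this gives $e_t\le A(\sigma_0+\dots+\sigma_t)$. For $t\ge m$, apply it $m$ times along the exact flow started at $\hat\eta_{t-m}$, and then use (c):

$$e_t\le(1-\theta)\,e_{t-m}+A(\sigma_{t-m+1}+\dots+\sigma_t).$$

Induction and (a) give (5). ∎

Part (a) is the usual estimate for Bayes' formula. Contraction of the oscillation of a ratio goes back to Hopf [Ho]. Choosing a distance in which a single block contracts is in the spirit of [HM]. The useful feature of $d_t$ is that the filter contracts it *and* sampling moves it by only $O(N^{-1/2})$. In Hilbert's metric, by contrast, an empirical measure is typically at infinite distance from its law.

## 3. Proof of Theorem A

If $\mathbb P(|X|>s)\le2e^{-2ns^2}$ for all $s>0$, then integrating the tail gives

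$$\|X\|_p\le c_p/\sqrt n.\tag{6}$$

For $p=1$ use $c_1=c_2=1$. By Hoeffding's inequality [H], this tail bound holds for $X=(S^n\mu-\mu)(h)$ when $\operatorname{osc}h\le1$.

Since $\Delta_t$ is known before the sampling at time $t$,

$$\mathbb E\big(|(\hat\eta_t-\mu_t)(h)|^p\mid\mathcal F_t\big)^{1/p}\le\tau_t:=c_pN^{-1/2}\chi^{\Delta_t/2}.$$

For deterministic potentials, (5) now gives

$$\mathrm{Err}\le K\sup_t\|\tau_t\|_p.\tag{7}$$

For $\mathcal Y$-measurable potentials, apply the first inequality of (5) conditionally on $\mathcal Y$. Its coefficients are deterministic, so Minkowski's inequality gives (7) again. Finally,

$$\|\tau_t\|_p\le c_pN^{-1/2}(q\chi^{p/2}+1-q)^{1/p}\le B.$$

This proves (2).

**The redrawing variant.** Applying (6) to each of the two draws replaces $\sqrt\chi$ by $\sqrt\chi+1$. It remains to see that one can also achieve $\|\tau_t\|_p\le B$ when $q\le4/5$.

The function $2^{1-p/2}\Gamma(1+p/2)$ is log-convex and equals $1$ at $p=2$ and $p=4$. So $c_p\ge1$ for $p\le2$. At a hand-off the conditional variance is at most $(1+\chi)/(4N)\le\chi/N$. Thus for $p\le2$ the same $\tau_t$ works.

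For $p>2$, use Hoeffding's lemma: $\mathbb Ee^{sX}\le e^{s^2/8}$ if $X$ is centred and has range of length at most $1$. Applied to both draws, it lets us take $\tau_t=c_pN^{-1/2}(1+\chi\Delta_t)^{1/2}$. Put $x=q^{1/p}$ and $y=(1-q)^{1/p}$. For $q\le4/5$,

$$y^2+2xy\ge1-q+2\sqrt{q(1-q)}\ge1.$$

Hence $\|(1+\chi\Delta_t)^{1/2}\|_p^2\le1+\chi x^2\le(y+x\sqrt\chi)^2$, as required. ∎

## 4. Proof of Theorem B

The hypotheses are those of [OC]. For each $t$, $\mathcal H_t$ is a class of probability densities with respect to a measure $\lambda$. Its members take values in $[a,b_t]$, where $a>0$ and $b=\sup_tb_t<\infty$. It contains the density of $M_t(x,\cdot)$ for every $x$. As usual, suprema over $\mathcal H_t$ are assumed measurable.

Let $P_N=S^N\mu_t$, with sample points $\xi_j$. The fit starts from any $f_1\in\mathcal H_t$. For $k=2,\dots,N_c$, it chooses

$$f_k=(1-\alpha)f_{k-1}+\alpha\varphi,\qquad\alpha\in[0,1],\ \varphi\in\mathcal H_t,$$

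to maximize $P_N\log f_k$. With $\mathcal D$ denoting packing numbers, put

$$J=\sup_t\ \mathbb E\int_0^{b_t}\sqrt{\log\big(1+\mathcal D(r,\mathcal H_t,L_2(P_N))\big)}\,dr.$$

Note that $J\ge b\sqrt{\log2}$. We use two textbook inequalities.

* **Dudley's inequality** [VW, Lemma 2.3.1 and Corollary 2.2.8]. For the empirical measure $P_N$ of an i.i.d. sample from $P$, and a uniformly bounded class $\mathcal V$,
$$\mathbb E\sup_{v,v'\in\mathcal V}(P_N-P)(v-v')\le\frac C{\sqrt N}\,\mathbb E\int_0^\infty\sqrt{\log\mathcal D(r,\mathcal V,L_2(P_N))}\,dr.$$
* **McDiarmid's inequality** [M]. If changing one of $N$ independent variables changes $Z$ by at most $1/N$, then $\mathbb P(|Z-\mathbb EZ|>s)\le2e^{-2Ns^2}$.

Condition on $\mathcal F_t$. The density $f$ of $\mu=\mu_t$ is a mixture of members of $\mathcal H_t$. Let $\hat\mu$ be the law with density $\hat f=f_{N_c}$, and put $\kappa=b/a$.

**Step 1: the fit has nearly the likelihood of $f$.** This is the usual greedy argument; compare [LB, Z]. By Taylor's formula on $[a,b]$,

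$$\log\big((1-\alpha)f_{k-1}+\alpha\varphi\big)\ge\log f_{k-1}+\alpha(\varphi/f_{k-1}-1)-\alpha^2\kappa^2/2.$$

Apply $P_N$, average $\varphi$ over the mixture representing $f$, and use $x-1\ge\log x$. The gaps $r_k=P_N\log(f/f_k)$ then satisfy

$$r_k\le(1-\alpha)r_{k-1}+\alpha^2\kappa^2/2\qquad\text{for all }\alpha\in[0,1].$$

Since $r_1\le\log\kappa$, induction with $\alpha=2/k$ gives $r_k\le2\kappa^2/k$.

**Step 2: linearize the logarithm.** Centre the test function so that $|h|\le1/2$. For $|s|\le1$ put $\psi=1-sh\in[\frac12,\frac32]$. We have $\log(\psi w)\le\psi w-1$ and $\log\psi\ge\psi-1-s^2/4$. Therefore

$$\log w\le\psi\,(w-1)+s^2/4\qquad(w>0).$$

Take $w=\hat f/f$ and apply $P_N$. Since $\mu(\psi(w-1))=-s(\hat\mu-\mu)(h)$, Step 1 gives

$$s(\hat\mu-\mu)(h)\le\frac{2\kappa^2}{N_c}+\frac{s^2}4+Z_s,\qquad Z_s=\sup_{\varphi,\varphi'\in\mathcal H_t}(P_N-\mu)\Big(\frac{\psi(\varphi-\varphi')}f\Big).\tag{8}$$

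Here we used that $\hat f-f$ is an average of differences $\varphi-\varphi'$.

**Step 3: bound $Z_s$.** The expectation in $J$ is unconditional, so we first remove the dependence on $f$. Given the sample, let $I_j$ be independent Bernoulli variables with means $a/f(\xi_j)$. By Jensen's inequality,

$$\mathbb EZ_s\le\mathbb E\sup_{v=\psi(\varphi-\varphi')}\Big[\frac1{aN}\sum_jI_jv(\xi_j)-\lambda(v)\Big].$$

The right side does not depend on $f$, because $\mathbb P(I_j=1,\,\xi_j\in dx)=a\lambda(dx)$. For every $f$, Dudley's inequality bounds it by $C/(a\sqrt N)$ times the expected entropy integral under $f$, since $|I_j\psi|\le3/2$. Averaging over $f$ gives $\mathbb EZ_s\le CJ/(a\sqrt N)$.

One sample point changes $Z_s$ by at most $3\kappa/N$. McDiarmid's inequality, (6) and $\kappa\le CJ/a$ then give $\|Z_s\|_p\le Cc_pJ/(a\sqrt N)$.

**Step 4: conclude.** Using (8) with $\pm s$, we get for $0<s\le1$

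$$\|(\hat\mu-\mu)(h)\|_p\le\frac s4+\frac Vs,\qquad V=\frac{2\kappa^2}{N_c}+\frac{Cc_pJ}{a\sqrt N}.$$

If $V\le1/4$, take $s=2\sqrt V$. Otherwise use the trivial bound $1$. In both cases the norm is at most $2\sqrt V$. The final $N$-sample adds at most $c_p/\sqrt N$. So (7) applies with $\tau_t=c_p/\sqrt N+2\Delta_t\sqrt V$, which proves (3). ∎

## 5. Proof of Theorem C

Now "admissible" means admissible for every sequence of leaders. The constant $1$ is still admissible, and every choice of $Q_t$ preserves admissibility.

### Part 1: the general bound

Condition on $\mathcal Y$. In the definitions of $d_t$ and $|||\cdot|||$, allow $k$ tests and take the maximum of their absolute errors inside the $L_p$ norm. Call the resulting quantities $e_t(k)$ and $\sigma_t(k)$.

Lemma 1(a) is unchanged. In (b), the pulled-back pair $(g',u')$ is one of $L$ deterministic pairs, so $k$ becomes $kL$. In (c), $k$ becomes $kL^m$. The recursion in Proposition 2 therefore gives

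$$e_t(1)\le A\sum_{j=0}^t(1-\theta)^{\lfloor j/m\rfloor}\sigma_{t-j}(L^j).$$

If $X_1,\dots,X_k$ satisfy the tail bound preceding (6), a union bound gives

$$\mathbb P\Big(\max_i|X_i|>\sqrt{\log k/(2n)}+s\Big)\le2e^{-2ns^2}.$$

So the local bounds behind (2) and (3) hold for $L^j$ tests with $c_p$ replaced by $c_p+\sqrt{j\log L/2}$. Remove the conditioning as in (7). The resulting bounds are concave and nondecreasing in $j$. The weights $(\theta/m)(1-\theta)^{\lfloor j/m\rfloor}$, $j\ge0$, sum to $1$ and have mean at most $m/\theta$. Jensen's inequality finishes the proof. ∎

### Part 2: the case $m=1$

One application of $M$ turns sampling error into a small $L_2$ error of densities, which controls all tests at once. A similar smoothing step appears in [KLSV]. To keep the printed constant we need a weighted form of Hoeffding's inequality.

**Lemma 3.** *If $\gamma\le G\le1$ and $\operatorname{osc}u\le1$, then $\|(S^n\mu)_G(u)-\mu_G(u)\|_p\le c_p/\sqrt{\gamma n}$.*

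*Proof.* For $s>0$ let $v=4s(u-\mu_G(u))-2s^2$. Hoeffding's lemma gives $\mu_G(e^v)\le1$. By convexity $e^{Gv}\le1+G(e^v-1)$, so $\mu(e^{Gv})\le1$.

If $(S^n\mu)_G(u)-\mu_G(u)\ge s$, then $\sum_j(Gv)(\xi_j)\ge2\gamma ns^2$. By Markov's inequality, this has probability at most $e^{-2\gamma ns^2}$. Apply the same argument to $-u$ and use (6). ∎

Condition on $\mathcal F_i$, which fixes $G=G_i$. Put $\nu=\Phi_{i+1}\mu_i$ and $\nu'=\Phi_{i+1}\hat\eta_i=\mu_{i+1}$. Since $m=1$, we can write $M_{i+1}(x,dy)=\rho(x,y)\nu(dy)$ with $\varepsilon\le\rho\le1/\varepsilon$. Then

$$W(y):=\frac{d\nu'}{d\nu}(y)-1=(\hat\eta_i)_G(\rho(\cdot,y))-(\mu_i)_G(\rho(\cdot,y)).$$

Let $w_i=\nu(W^2)^{1/2}$. Let $n=N_b$ if $\Delta_i=1$, and $n=N$ otherwise. Apply Lemma 3 and Minkowski's integral inequality with exponent $\max(p,2)$, noting that $c_{\max(p,2)}\le c_p$. The conditional $L_p$ norm of $w_i$ is at most $2(\varepsilon^{-1}-\varepsilon)c_p/\sqrt{\gamma n}$, where the factor $2$ covers redrawing. Hence, unconditionally,

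$$\|w_i\|_p\le2(\varepsilon^{-1}-\varepsilon)\gamma^{-1/2}B.$$

For all $\delta\le g\le1$ and $\operatorname{osc}u\le1$, the Cauchy–Schwarz inequality gives

$$|\nu'_g(u)-\nu_g(u)|=\frac{\big|\nu\big(Wg\,(u-\nu'_g(u))\big)\big|}{\nu(g)}\le\nu_g(|W|)\le\delta^{-1/2}w_i.$$

Fix an outcome, and let $D_i$ be the distance $d_i$ between the now non-random measures $\mu_i$ and $\eta_i$. Then $D_0=0$, and Lemma 1(c) gives

$$D_{i+1}\le(1-\varepsilon)D_i+\delta^{-1/2}w_i.$$

Solve this recursion and take $L_p$ norms. Adding the last sampling error, which is at most $B$ by Section 3, gives

$$\mathrm{Err}\le\Big(1+\frac{2(1-\varepsilon^2)}{\varepsilon^{5/2}\gamma}\Big)B\le\frac{2-\varepsilon\gamma}{\varepsilon^3\gamma}\,B=\frac K\varepsilon\,B.$$

The second inequality holds because $2\sqrt\varepsilon\le1+\varepsilon$ and $\gamma\le1$, so that

$$\varepsilon^3\gamma+\varepsilon\gamma+2\sqrt\varepsilon\,(1-\varepsilon^2)\le1+2\varepsilon-\varepsilon^2\le2.\qquad∎$$

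### Part 3: a counterexample for $m\ge2$

Let $N$ be even, $\chi=2$, and $2\le n\le N$. The states are pairs $(j,z)\in\{1,\dots,n\}\times\{\pm1\}$, and $\eta_0$ is uniform.

Let $M_1$ be the identity. For $t\ge2$, $M_t$ redraws $j$ uniformly and independently flips $z$ with probability $1/4$. The mixing condition holds for every $m\ge2$ with $\varepsilon=1/3$.

The initial leader has potential $1$. For each $s\in\{\pm1\}^n$ there is a further leader with potential $G^s(j,z)=1+s_jz/3$. Thus $\gamma=1/2$ and $L=2^n+1$. We also write $s$ for the function $(j,z)\mapsto s_j$.

At time $1$ the rule sees $\mu_1=\hat\eta_0$. Let $N_j$ be the number of particles with first coordinate $j$. With probability $1/2$, by an independent coin, the rule hands off to the leader $s$ given by $s_j=\operatorname{sign}(N_j-N/n)$, with $\operatorname{sign}0=1$. There are no other hand-offs, so $q=1/2$.

Condition on the hand-off and take $h=z/2$. For every $\nu$,

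$$(\Phi_2\nu)(h)=\frac14\cdot\frac{\nu(z)+\nu(s)/3}{1+\nu(sz)/3}=\frac{\nu(s)}{12}+O\big(|\nu(z)|+|\nu(sz)|\big).$$

We have $\eta_1=\eta_0$ and $\eta_0(z)=\eta_0(sz)=0$. The signs $z$ of the initial particles are independent of their first coordinates, which determine $s$. So $\hat\eta_0(z)$ and $\hat\eta_0(sz)$ have $L_2$ norm $N^{-1/2}$. The samples at times $1$ and $2$ are drawn after $s$ is fixed, and each contributes $O(N^{-1/2})$. Therefore

$$(\hat\eta_2-\eta_2)(h)=\frac1{12N}\sum_{j=1}^n|N_j-N/n|+\zeta,\qquad\|\zeta\|_2\le\frac C{\sqrt N}.$$

The binomial variable $N_j$ has variance $v\ge N/(2n)\ge1/2$. Its fourth central moment is at most $3v^2+v\le5v^2$. Hölder's inequality gives $\mathbb E|N_j-N/n|\ge\sqrt{v/5}$. Hence, for every $p\ge1$,

$$\mathrm{Err}\ge\frac1{24}\sqrt{\frac n{10N}}-\frac C{\sqrt N}.$$

The right side of (1) is $N^{-1/2}$ times a constant that does not depend on $n$. So (1) fails for a sufficiently large fixed $n$ and every even $N\ge n$. With $n=N$, the error does not even tend to zero. Since $n\asymp\log L$, the order in part 1 is optimal. ∎
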